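\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{Bisections and the bi-Lipschitz geometry of quasiconformal trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Vellis showed that every doubling tree of bounded turning is bi-Lipschitz equivalent to a model built from a sequence of combinatorial trees. We give a short, self-contained proof of their theorem in its full quantitative form. The Bonk--Meyer decomposition and its regrouping are replaced by one operation, which cuts a subtree in two near its middle. We also give a short proof that these trees embed bi-Lipschitzly in Euclidean spaces, a result of David, Eriksson-Bique and Vellis that contains the embedding theorem of David and Vellis.
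\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By a \emph{tree} we mean a compact, connected, locally connected metric space in which any two distinct points are joined by exactly one arc. A tree $X$ is \emph{quasiconformal} if, for some constants $N$ and $C$, it is
\begin{itemize}
\item \emph{$N$-doubling}: $N$ balls of radius $r/2$ suffice to cover any ball of radius $r$;
\item \emph{$C$-bounded turning}: any $x,y\in X$ lie in a continuum of diameter at most $Cd(x,y)$.
\end{itemize}
A quasiconformal tree that is an arc is a \emph{quasi-arc}.

Bonk and Meyer \cite{BM} proved that quasiconformal trees are quasisymmetrically equivalent to geodesic trees. David and Vellis \cite{DV} studied them up to bi-Lipschitz maps, that is, maps which distort distances by at most a fixed factor. Their main theorem gives a catalog of combinatorial models, extending the work of Rohde \cite{Rohde} and Herron--Meyer \cite{HM} on quasicircles. A second theorem concerns Euclidean embeddings. We give simpler proofs of both, using only textbook facts about continua.

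\subsection{Combinatorial models}\label{sec:intromodels}
The definitions in this subsection come from \cite{DV}. An \emph{alphabet} is either $A=\{1,\dots,M\}$ with $M\geq2$, or $A=\N$. We write $A^k$, $A^*$ and $A^\N$ for the words of length $k$, the finite words and the infinite words, and $\varepsilon$ for the empty word. The subscript in $A^k_u$ or $A^\N_u$ restricts to words beginning with $u$.

\begin{definition}\label{def:data}
\emph{Combinatorial data} $\sC=(A,(G_k)_{k\in\N})$ consist of an alphabet $A$ and connected graphs $G_k$ with vertex sets $A^k$ such that:
\begin{enumerate}[label=(\alph*)]
\item for $w\in A^k$, the words $wi$, $i\in A$, induce a connected subgraph of $G_{k+1}$;
\item if $u,v$ are adjacent in $G_k$, then $ui,vj$ are adjacent in $G_{k+1}$ for some $i,j\in A$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:diam}
A \emph{diameter function} is a map $\D\colon A^*\to[0,1]$ such that $\D(\varepsilon)=1$, each $w$ has only finitely many $i\in A$ with $\D(wi)>0$, and
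\[ \mu_n:=\sup_{w\in A^n}\D(w)\to0 \qquad\text{as } n\to\infty. \]
For finite $A$, we write $\D\in\sD(A,K_1,K_2)$ if for each $w$ the ratio $\D(wi)/\D(w)$ is independent of $i$ and equals $K_1$ or $K_2$.
\end{definition}

The sets $A^\N_u$ and $A^\N_v$ \emph{combinatorially intersect} if, for every $n>\max\{|u|,|v|\}$, an edge of $G_n$ joins $A^n_u$ to $A^n_v$. A \emph{chain} from $\omega\in A^\N$ to $\omega'\in A^\N$ is a sequence $A^\N_{w_1},\dots,A^\N_{w_l}$ whose first term contains $\omega$, whose last term contains $\omega'$, and whose consecutive terms combinatorially intersect. Its \emph{cost} is $\sum_i\D(w_i)$. The infimal cost $D(\omega,\omega')$ of such a chain is a pseudometric. Identifying words at distance zero gives a metric space $(\cA,d_{\sC,\D})$.

\begin{thm}[{\cite[Theorem 1.4]{DV}}]\label{thm:main}
\hfill
\begin{enumerate}
\item For all combinatorial data $\sC$ and diameter functions $\D$, the space $(\cA,d_{\sC,\D})$ is compact, connected and $1$-bounded turning.
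\item If every $G_k$ is a combinatorial tree, then $(\cA,d_{\sC,\D})$ is a tree.
\item Every quasiconformal tree $X$ is bi-Lipschitz equivalent to some $(\cA,d_{\sC,\D})$ for which $A$ is finite, every $G_k$ is a combinatorial tree, and $\D\in\sD(A,K_1,K_2)$. Here $A$, $K_1$, $K_2$ and the bi-Lipschitz constant depend only on $N$, $C$ and $\diam X$.
\end{enumerate}
\end{thm}

We prove (3) in the more precise form of \cite[Theorem 5.1]{DV}; see Theorem \ref{thm:precise}.

The difficulty in (3) is to divide $X$ repeatedly into a fixed number of subtrees whose contact points stay well separated. The only earlier proof we know is that of \cite{DV}. It starts from the decomposition in \cite[Sections 3--5]{BM}, which rests on finding double points that avoid all branch points in a quantitative way. The pieces are then regrouped, through several cases, so that each has exactly $M$ children \cite[Lemma 5.4]{DV}.

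We pay no attention to branch points. We cut a subtree in two near the middle of an arc of largest diameter, away from the earlier cuts. By doubling, a bounded number of bisections halves the diameter. Consequently, if the earlier cuts are $\eta$-separated relative to their scales, only $O(\log(1/\eta))$ of them can lie in the current piece. It would take about $1/\eta$ of them to block the next cut, so for small $\eta$ the separation persists. Bisection also yields any prescribed number of children, and it reduces the bi-Lipschitz estimate to a comparison of two cut points.

Some ingredients are borrowed. Choosing one point of an arc away from finitely many others is the same pigeonhole step as in \cite[Lemma 3.2]{BM}. Recursive cutting of trees, at branch points, appears in \cite{BT}. The passage from tiles to graphs is that of \cite{DV}, and the rule defining $\D$ goes back to \cite{HM}. Our proofs of (1) and (2) shorten those of \cite[Section 3]{DV} and keep their compactness arguments.

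\subsection{Embeddings in Euclidean spaces}
The second theorem of David and Vellis \cite[Theorems 1.8 and 8.1]{DV} says that a quasiconformal tree has a bi-Lipschitz embedding in a Euclidean space exactly when its set of leaves has one, with quantitative bounds. It is contained in the following later result.

\begin{thm}[{\cite[Theorem 1.2]{DEV}}]\label{thm:embed}
Every $N$-doubling, $C$-bounded turning tree has a bi-Lipschitz embedding in some $\R^n$, where $n$ and the bi-Lipschitz constant depend only on $N$ and $C$.
\end{thm}

The proof in \cite{DEV} reduces to quasi-arcs, using a gluing theorem of Lang and Plaut \cite{LP}. It then quotes the embedding of quasi-arcs from \cite{DV}, which depends on the catalog of \cite{HM} and on the polygonal constructions of Romney and Vellis \cite{RV}.

We embed quasi-arcs directly. The nets and colorings are those of Assouad \cite{Assouad}, but we correct a coordinate function only across the subarcs that it nearly collapses, and we alternate the signs of the corrections. The passage from arcs to trees is the argument of \cite{DEV}, which is related to the path partitions of \cite{Matousek}; see also \cite{FG}. We add one arc at a time, in farthest-point order, so no gluing theorem is needed. This method does not recover the sharp target dimension for quasi-arcs in \cite[Proposition 8.2]{DV}, which neither theorem above asserts.

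\subsection{Outline of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:models} proves parts (1) and (2) of Theorem \ref{thm:main}, and Section \ref{sec:char} proves part (3). Section \ref{sec:embed}, which depends only on Section \ref{sec:prelim}, proves Theorem \ref{thm:embed}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words}
The prefix of length $n$ of $\omega\in A^\N$ is denoted by $\omega(n)$, and the class of $\omega$ in $\cA$ by $[\omega]$. We put $\cA_w=\{[\omega]:\omega\in A^\N_w\}$. A set of vertices is \emph{connected} if it induces a connected subgraph. A \emph{combinatorial tree} is a connected graph without cycles.

\subsection{Metric trees}\label{sec:trees}
We use the following standard facts; see \cite[Chapters IV, VIII and X]{Nadler} and \cite[Section 2]{BM}. The subcontinua of a compact metric space form a compact space in the Hausdorff metric. A locally connected continuum is arcwise connected, and it is a tree if it contains no simple closed curve.

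In a tree, $[x,y]$ denotes the arc from $x$ to $y$, with $[x,x]=\{x\}$. Every subcontinuum $Y$ is itself a tree, called a \emph{subtree}, and contains $[x,y]$ whenever $x,y\in Y$. For $p\in Y$, each component $W$ of $Y\setminus\{p\}$ is open in $Y$ and has closure $W\cup\{p\}$. All arcs from a point $x$ to points of $Y$ first meet $Y$ at the same point, the \emph{gate} of $x$ in $Y$.

Let $X$ be an $N$-doubling, $C$-bounded turning tree with more than one point. Since $[x,z]\subset[x,y]\cup[y,z]$, the function $\diam[x,y]$ is a metric, and it lies between $d$ and $Cd$ (cf.\ \cite[Lemma 2.5]{BM}). Passing to this metric and rescaling, we may assume that
\begin{equation}\label{eq:normal}
\diam X=1 \qquad\text{and}\qquad d(x,y)=\diam[x,y]\quad\text{for all }x,y\in X.
\end{equation}
A set is \emph{$s$-separated} if its distinct points are at distance at least $s$. The doubling property is used only in the following form: for each $\lambda\geq1$ there is an integer $\nu(\lambda)$, depending only on $\lambda$, $N$ and $C$, such that for all $s>0$
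\begin{equation}\label{eq:nu}
\text{an $s$-separated subset of $X$ of diameter at most $\lambda s$ has at most $\nu(\lambda)$ points.}
\end{equation}

\section{The spaces defined by combinatorial data}\label{sec:models}

\textbf{Throughout this section, $\sC$ and $\D$ are fixed and $d=d_{\sC,\D}$.}

\subsection{Chains and bounded turning}
By Definition \ref{def:data}, the children of a connected set of vertices of $G_n$ form a connected set in $G_{n+1}$. In particular, $A^n_w$ is connected for $n>|w|$. As it also contains an edge, $A^\N_w$ combinatorially intersects every $A^\N_v$ that contains it. So a chain ending at $\omega$ can be concatenated with one starting at $\omega$, and $D$ satisfies the triangle inequality. One-term chains give $D(\omega,\omega)=0$ and
\[ \diam\cA_w\leq\D(w). \]

Let $e=\{u,v\}$ be an edge of $G_k$. Repeated use of Definition \ref{def:data}(b) shows that $A^\N_u$ and $A^\N_v$ combinatorially intersect, and produces $\alpha\in A^\N_u$ and $\beta\in A^\N_v$ with $\alpha(n)$ adjacent to $\beta(n)$ for all $n\geq k$. Then $D(\alpha,\beta)\leq2\mu_n\to0$, and we obtain a point
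\begin{equation}\label{eq:pe}
p_e:=[\alpha]=[\beta]\in\cA_u\cap\cA_v.
\end{equation}

\begin{lem}\label{lem:continuum}
Each $\cA_w$ is compact and connected.
\end{lem}

\begin{proof}
Let $I\subset A$ be a finite nonempty set containing all $i$ with $\D(wi)>0$. For $j\notin I$, the set $\cA_{wj}$ is a single point. Follow a path among the children of $w$ from $wj$ until it first reaches some $wi$ with $i\in I$. By \eqref{eq:pe}, the single points met along the way coincide and lie in $\cA_{wi}$. Thus every $\cA_w$ is a union of finitely many of the sets $\cA_{wi}$.

Given a sequence in $\cA_w$, we can therefore choose $\omega\in A^\N_w$, letter by letter, so that each $\cA_{\omega(n)}$ contains infinitely many of its terms. A subsequence converges to $[\omega]$, so $\cA_w$ is compact.

Suppose that $\cA_w$ is the union of two nonempty sets at distance $s>0$, and take $n>|w|$ with $\mu_n<s$. Each $\cA_v$ with $v\in A^n_w$ lies in one of the two sets, and by \eqref{eq:pe} adjacent words give the same one. This is impossible, because $A^n_w$ is connected.
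\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Lemma \ref{lem:continuum} applies to $\cA=\cA_\varepsilon$. For a chain $A^\N_{w_1},\dots,A^\N_{w_l}$ from $\omega$ to $\omega'$, consecutive sets $\cA_{w_i}$ intersect by \eqref{eq:pe}. Their union is a continuum containing $[\omega]$ and $[\omega']$, with diameter at most the cost of the chain. Let the cost tend to $D(\omega,\omega')$ and take a subsequential Hausdorff limit.
\end{proof}

\subsection{The case of combinatorial trees}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1), open balls in $\cA$ are connected, so $\cA$ is a locally connected continuum.

Fix an edge $e$ of $G_k$, with $\alpha,\beta$ as in \eqref{eq:pe}. Deleting $e$ splits $A^k$ into two connected sets $U$ and $V$. For $n\geq k$, the descendants of $U$ and of $V$ form two complementary connected sets in the tree $G_n$. Hence $\{\alpha(n),\beta(n)\}$ is the only edge between them.

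Consider a chain $A^\N_{w_1},\dots,A^\N_{w_l}$ from $\omega$ to $\omega'$, where $\omega(k)\in U$ and $\omega'(k)\in V$. For large $n$, the set $\bigcup_iA^n_{w_i}$ is connected and contains $\omega(n)$ and $\omega'(n)$, so it contains $\alpha(n)$. Thus some term of the chain contains $\alpha$. It follows that
\[ d(x,y)\geq\max\{d(x,p_e),d(y,p_e)\}\qquad\text{for } x\in\cA_U:=\bigcup_{w\in U}\cA_w,\quad y\in\cA_V:=\bigcup_{w\in V}\cA_w. \]
So $\cA_U\setminus\{p_e\}$ and $\cA_V\setminus\{p_e\}$ are disjoint open sets covering $\cA\setminus\{p_e\}$. Every connected set that meets both $\cA_U$ and $\cA_V$ therefore contains $p_e$.

Now let $x=[\omega]$ and $y=[\omega']$ be distinct, and take $k$ with $\mu_k<d(x,y)$. Let $e_1,\dots,e_l$ be the edges of the simple path from $\omega(k)$ to $\omega'(k)$ in $G_k$. The sequence $x,p_{e_1},\dots,p_{e_l},y$ has steps of size at most $\mu_k$, so some $p_{e_i}$ differs from both $x$ and $y$. This point lies on every arc from $x$ to $y$. Hence no simple closed curve passes through $x$ and $y$, and $\cA$ is a tree.
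\end{proof}

\section{Models for a given quasiconformal tree}\label{sec:char}

David and Vellis single out the following conditions on a model, which are sufficient for doubling \cite[Proposition 4.1]{DV}. We will verify the conditions, but we do not use that implication.
\begin{enumerate}[label=(P\arabic*)]
\item The alphabet is finite.
\item The valences of the graphs $G_k$ are uniformly bounded.
\item There are $\delta_1,\delta_2\in(0,1)$ with $\delta_1\D(w)\leq\D(wi)\leq\delta_2\D(w)$ for all $w$ and $i$.
\item There is $c>1$ such that $D(\omega_1,\omega_2)\geq\D(w)/c$ whenever $w,w_1,w_2\in A^k$ are distinct and $\omega_i\in A^\N_w\wedge A^\N_{w_i}$ for $i=1,2$.
\end{enumerate}
Here $A^\N_w\wedge A^\N_{w_i}$ is the set of $\omega$ that begin with one of $w,w_i$ and for which each $\omega(n)$, $n>k$, is adjacent to a word beginning with the other.

\begin{thm}\label{thm:precise}
Let $X$ be an $N$-doubling, $C$-bounded turning tree. There is $M_0=M_0(N,C)\geq2$ such that the following holds whenever
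\[ M\geq M_0,\qquad 0<K_1\leq3^{-\lceil\log_2M\rceil},\qquad \tfrac12\leq K_2<1. \]
There are combinatorial data $\sC$ on $A=\{1,\dots,M\}$, consisting of combinatorial trees, and a function $\D\in\sD(A,K_1,K_2)$ such that $X$ is bi-Lipschitz equivalent to $(\cA,d_{\sC,\D})$. The bi-Lipschitz constant depends only on $N$, $C$, $K_2/K_1$ and $\diam X$. If $X$ has more than one point, then {\rm(P1)--(P4)} hold.
\end{thm}

This contains Theorem \ref{thm:main}(3). If $X$ is a point, let $G_k$ be the lexicographic path on $A^k$ and let $\D(w)=K_1^{|w|}$. Then $\diam\cA\leq(MK_1)^k\to0$, as required. (No one-point model satisfies both (P3) and (P4), since $G_2$ has a vertex with two neighbors.) \textbf{In the rest of this section we assume \eqref{eq:normal}.}

\subsection{Bisecting the tree}
We define subtrees $Y_u$, of diameter $\rho_u>0$, and cut points $p_u\in Y_u$ for all finite words $u$ in the letters $0,1$. Start with $Y_\varepsilon=X$. Given $Y_u$, let
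\[ P_u=\{p_v: v\text{ is a proper prefix of }u\}\cap Y_u,\qquad n_u=\card P_u. \]
Choose $a,b\in Y_u$ with $d(a,b)=\rho_u$. The intervals of radius $\rho_u/(6(n_u+1))$ about the numbers $d(a,q)$, $q\in P_u$, have total length less than $\rho_u/3$. So some $t\in[\rho_u/3,2\rho_u/3]$ lies in none of them. Let $p_u$ be a point of $[a,b]$ with $d(a,p_u)=t$. By the triangle inequality,
\begin{equation}\label{eq:choice}
d(a,p_u)\geq\frac{\rho_u}3,\qquad d(b,p_u)\geq\frac{\rho_u}3,\qquad d(q,p_u)\geq\frac{\rho_u}{6(n_u+1)}\quad\text{for }q\in P_u.
\end{equation}
Let $W$ be the component of $Y_u\setminus\{p_u\}$ containing $b$, and put
\[ Y_{u0}=Y_u\setminus W,\qquad Y_{u1}=W\cup\{p_u\}. \]
These \emph{halves} are subtrees containing $a$ and $b$, respectively. They cover $Y_u$ and meet only at $p_u$, so every arc from one half to the other passes through $p_u$.

\begin{lem}\label{lem:bisect}
There are $L,n_0\in\N$ and $\eta\in(0,1)$, depending only on $N$ and $C$, such that for all $u$:
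\begin{enumerate}
\item $\rho_{u0},\rho_{u1}\geq\rho_u/3$;
\item $\rho_{uv}\leq\rho_u/2$ whenever $|v|\geq L$;
\item $n_u\leq n_0$, and $d(q,p_u)\geq\eta\rho_u$ for all $q\in P_u$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:choice}.

For (2), let $L=\nu(6)+1$. By \eqref{eq:normal} and \eqref{eq:choice}, we have $\dist(a,Y_{u1})\geq\rho_u/3$ and $\dist(b,Y_{u0})\geq\rho_u/3$. Suppose that $u=u_0,u_1,\dots,u_L$ are successive descendants with $\rho_{u_L}>\rho_u/2$. For each $j<L$, there is then a point of $Y_{u_j}$ at distance more than $\rho_u/6$ from $Y_{u_{j+1}}$. These $L$ points form a $\rho_u/6$-separated subset of $Y_u$, contrary to \eqref{eq:nu}.

For (3), choose $m\in\N$ with $2^m>6(Lm+2)$, and set
\[ n_0=Lm+1,\qquad \eta=\frac1{6(Lm+2)}. \]
We use induction on $|u|$. By \eqref{eq:choice}, it suffices to show that $n_u\leq n_0$. At most $Lm$ proper prefixes of $u$ have length at least $|u|-Lm$. Suppose that two shorter prefixes $v,v'$, with $|v|<|v'|$, both have their cut points in $Y_u$. Then $p_v\in P_{v'}$, so the inductive hypothesis and (2) give
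\[ \rho_u\geq d(p_v,p_{v'})\geq\eta\rho_{v'}\geq\eta2^m\rho_u>\rho_u. \]
This contradiction shows that $n_u\leq Lm+1$.
\end{proof}

We record two consequences. First, applying (3) to the later of two cut points shows that
\begin{equation}\label{eq:separated}
P_u\text{ is $\eta\rho_u$-separated.}
\end{equation}
Second, if neither of $u,u'$ is a prefix of the other and $v$ is their longest common prefix, then $Y_u\cap Y_{u'}\subset\{p_v\}$. Therefore
\begin{equation}\label{eq:contact}
Y_u\cap Y_{u'}\text{ is empty or consists of one point of }P_u.
\end{equation}

\subsection{The graphs and the diameter function}
Set $M_0=2^L$, and let $M,K_1,K_2$ be as in Theorem \ref{thm:precise}. Write $\kappa=K_2/K_1$ and $\ell=\lfloor\log_2M\rfloor$. Take the $2^\ell$ binary words of length $\ell$, and replace $M-2^\ell$ of them by their two children. This gives words $c_1,\dots,c_M$, with lengths between $L$ and $\lceil\log_2M\rceil$, such that each infinite binary word begins with exactly one of them.

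The substitution $i\mapsto c_i$ sends each $w\in A^*$ to a binary word $c(w)$, and it identifies $A^\N$ with $\{0,1\}^\N$. Define the \emph{tiles} $X_w=Y_{c(w)}$. Then $X_w=\bigcup_{i\in A}X_{wi}$, and Lemma \ref{lem:bisect} gives
\begin{equation}\label{eq:ratio}
K_1\diam X_w\leq\diam X_{wi}\leq K_2\diam X_w.
\end{equation}
Declare distinct $w,w'\in A^k$ to be adjacent in $G_k$ if $X_w\cap X_{w'}\neq\emptyset$.

\begin{lem}\label{lem:graphs}
The graphs $G_k$ are combinatorial trees and form combinatorial data.
\end{lem}

\begin{proof}
The family $\{X_w:w\in A^k\}$ arises from $\{X\}$ by finitely many bisections. When a member $Y_u$ is bisected, each of its neighbors meets it in a single point of $P_u$, by \eqref{eq:contact}. This point is not $p_u$, so the neighbor meets exactly one half. In the intersection graph, a vertex is thus replaced by an edge, and the old edges at that vertex are distributed between the two ends. This operation takes trees to trees.

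Condition (a) of Definition \ref{def:data} holds because the connected set $X_w$ is the union of the finitely many closed sets $X_{wi}$. Condition (b) holds because a point common to two tiles lies in a child of each.
\end{proof}

Following \cite{HM,DV}, put $\D(\varepsilon)=1$ and
\[ \D(wi)=\begin{cases}K_2\D(w)&\text{if }\D(w)\leq\diam X_w,\\ K_1\D(w)&\text{otherwise.}\end{cases} \]
Then $\D\in\sD(A,K_1,K_2)$. Consider the quotient $\D(w)/\diam X_w$ as $w$ passes to a child. By \eqref{eq:ratio}, it is multiplied by a factor in $[1,\kappa]$ if it is at most $1$, and by a factor in $[\kappa^{-1},1]$ otherwise. Hence
\begin{equation}\label{eq:comparable}
\kappa^{-1}\diam X_w\leq\D(w)\leq\kappa\diam X_w\qquad\text{for all }w\in A^*.
\end{equation}

\subsection{Proof of Theorem \ref{thm:precise}}
For $\omega\in A^\N$, let $\pi(\omega)$ be the single point of $\bigcap_nX_{\omega(n)}$. The map $\pi$ sends the words with binary prefix $u$ onto $Y_u$; in particular, it is onto $X$. We claim that for distinct $\omega,\omega'\in A^\N$, with $x=\pi(\omega)$ and $y=\pi(\omega')$,
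\begin{equation}\label{eq:bilip}
\kappa^{-1}d(x,y)\leq D(\omega,\omega')\leq4\kappa^2\eta^{-1}d(x,y).
\end{equation}
It then follows that $\pi$ induces the required bi-Lipschitz bijection $\cA\to X$.

Consecutive terms of a chain have intersecting tiles, so the first inequality follows from \eqref{eq:comparable}.

For the second, we begin with an estimate for any distinct words $\xi,\xi'\in A^\N$. Let $w$ be their longest common prefix in the alphabet $A$, and let $u$ be their longest common binary prefix. Then $Y_u$ contains a child of $X_w$, so \eqref{eq:ratio} and \eqref{eq:comparable} give
\begin{equation}\label{eq:prefix}
D(\xi,\xi')\leq\D(w)\leq\kappa K_1^{-1}\rho_u\leq2\kappa^2\rho_u.
\end{equation}

Now let $v$ be the longest common binary prefix of $\omega$ and $\omega'$; say $\omega$ begins with $v0$ and $\omega'$ with $v1$. Then $p_v\in[x,y]$. Choose $\alpha$ beginning with $v0$ and $\beta$ beginning with $v1$ such that $\pi(\alpha)=\pi(\beta)=p_v$. The words $\alpha(n)$ and $\beta(n)$ are adjacent for all large $n$, so $D(\alpha,\beta)=0$.

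If $\omega\neq\alpha$, let $u$ be the longest common binary prefix of $\omega$ and $\alpha$. It begins with $v0$, so $p_v\in P_u$. One half of $Y_u$ contains $x$ and the other contains $p_v$, so $p_u\in[x,p_v]\subset[x,y]$. By \eqref{eq:normal} and Lemma \ref{lem:bisect}(3),
\[ d(x,y)\geq d(p_u,p_v)\geq\eta\rho_u. \]
Thus \eqref{eq:prefix} gives $D(\omega,\alpha)\leq2\kappa^2\eta^{-1}d(x,y)$, which also holds if $\omega=\alpha$. The same bound holds for $D(\beta,\omega')$, and \eqref{eq:bilip} follows.

Finally, (P1) and (P3) hold by construction. By \eqref{eq:contact}, each neighbor of a tile $X_w$ meets it in one point of $P_{c(w)}$. Different neighbors give different points, because $G_k$ contains no triangle. So (P2) holds with the bound $n_0$. In the setting of (P4), the point $\pi(\omega_i)$ lies in $X_w\cap X_{w_i}$, since every tile $X_{\omega_i(n)}$ meets both of these closed sets. Hence $\pi(\omega_1)$ and $\pi(\omega_2)$ are distinct points of $P_{c(w)}$. By \eqref{eq:bilip}, \eqref{eq:separated} and \eqref{eq:comparable},
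\[ D(\omega_1,\omega_2)\geq\kappa^{-1}\eta\diam X_w\geq\kappa^{-2}\eta\,\D(w). \]
This proves (P4) and the theorem. \qed

\section{Embedding quasiconformal trees}\label{sec:embed}

\textbf{In this section $X$ satisfies \eqref{eq:normal} and \eqref{eq:nu}.} This is no loss for Theorem \ref{thm:embed}, because an embedding can be rescaled along with $X$.

\subsection{Embedding quasi-arcs}

\begin{prop}\label{prop:arc}
Let $m=9\nu(198)^2$ and $H=7000$. For every arc $\Gamma\subset X$ there is a map $\Phi\colon\Gamma\to\R^m$ such that
\[ d(x,y)\leq\|\Phi(x)-\Phi(y)\|_\infty\leq Hd(x,y)\qquad\text{for all }x,y\in\Gamma. \]
\end{prop}

\begin{proof}
Choose nested maximal $2^{-k}$-separated sets $V_k\subset\Gamma$ for $k\geq-9$. Call $g\colon\Gamma\to\R$ \emph{$k$-tame} if it is $1$-Lipschitz on each of the closed arcs into which $V_k$ cuts $\Gamma$. An arc of diameter less than $2^{-k}$ contains at most one point of $V_k$, so a $k$-tame function satisfies
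\begin{equation}\label{eq:tame}
|g(x)-g(y)|\leq2d(x,y)\qquad\text{if }d(x,y)<2^{-k}.
\end{equation}

A \emph{test arc of level $k\geq0$} is an arc $[a,b]$ with $a,b\in V_k$ and $30<2^kd(a,b)<66$. By \eqref{eq:nu}, it meets at most $\nu(198)^2$ test arcs of its level, itself included. Color each level greedily with $\nu(198)^2$ colors so that intersecting arcs have different colors. Sorting the test arcs by color and by level modulo $9$ gives $m$ families. We construct one function for each family.

Fix a family, with levels congruent to $k_0\in\{-9,\dots,-1\}$. We define $k$-tame functions $f_k$ for $k=k_0,k_0+9,\dots$, starting with $f_{k_0}=0$. Given $g=f_{k-9}$, write $r=2^{-k}$. Call a level $k$ arc $[a,b]$ of the family \emph{flat} if $|g(a)-g(b)|<10r$. The flat arcs are disjoint. Removing them, but keeping their endpoints, leaves a sequence of closed pieces along $\Gamma$. On these pieces, let $f_k$ be alternately $g$ and $g+20r$. For every flat arc $[a,b]$ we then have
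\[ 10r<|f_k(a)-f_k(b)|<30r<d(a,b), \]
so the formula
\[ f_k(z)=f_k(a)+\frac{d(a,z)}{d(a,b)}\bigl(f_k(b)-f_k(a)\bigr) \]
defines a $1$-Lipschitz extension to $[a,b]$. The resulting function $f_k$ is $k$-tame. A level $k$ arc of the family that is not flat lies in a single piece, where $f_k-g$ is constant. Therefore
\begin{equation}\label{eq:test}
|f_k(a)-f_k(b)|\geq10r\qquad\text{for every level $k$ arc $[a,b]$ of the family.}
\end{equation}

Off the flat arcs, $|f_k-g|\leq20r$. For $z$ in a flat arc $[a,b]$, we apply \eqref{eq:tame} to the $(k-9)$-tame function $g$ and get
\[ |f_k(z)-g(z)|\leq|f_k(z)-f_k(a)|+|f_k(a)-g(a)|+|g(a)-g(z)|\leq30r+20r+132r=182r. \]
So the functions $f_k$ converge uniformly to a function $f$, and
\begin{equation}\label{eq:tail}
\|f-f_k\|_\infty\leq\tfrac{182}{511}\,2^{-k}<2^{-k-1}.
\end{equation}

Let $x\neq y$ be points of $\Gamma$. For any family, choose $k\equiv k_0\pmod 9$ with $2^{-k-9}\leq d(x,y)<2^{-k}$. Then \eqref{eq:tame} and \eqref{eq:tail} give
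\[ |f(x)-f(y)|\leq2d(x,y)+2^{-k}\leq514\,d(x,y). \]
For the lower bound, choose instead $r=2^{-k}$ with $32r\leq d(x,y)<64r$, and take $a,b\in V_k$ with $d(x,a)<r$ and $d(y,b)<r$. Then $[a,b]$ is a test arc of level $k$. By \eqref{eq:test}, \eqref{eq:tame} and \eqref{eq:tail}, the function of its family satisfies
\[ |f(x)-f(y)|\geq10r-4r-r\geq d(x,y)/13. \]
The $m$ functions $13f$ are the coordinates of $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}
Let $T_0=\{z_0\}$ be any point of $X$. Given the subtree $T_{j-1}$, let $z_j$ be a point farthest from it, let $r_j$ be the gate of $z_j$ in $T_{j-1}$, and put
\[ \gamma_j=[r_j,z_j],\qquad T_j=T_{j-1}\cup\gamma_j,\qquad h_j=\dist(z_j,T_{j-1})=\diam\gamma_j. \]
We stop if $T_j=X$. The numbers $h_j$ are nonincreasing, and $d(z_i,z_j)\geq h_j$ for $i<j$. If the process is infinite, then $h_j\to0$ by compactness. In either case $\bigcup_jT_j$ is dense in $X$.

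\begin{lem}\label{lem:count}
Let $s>0$ and $\lambda\geq1$.
\begin{enumerate}
\item A set $E$ of diameter at most $\lambda s$ meets at most $\nu(\lambda+2)$ arcs $\gamma_j$ with $h_j\geq s$.
\item For all $x,y\in X$, we have $\sum_{j:\,h_j\leq s}\diam([x,y]\cap\gamma_j)\leq4\nu(4)s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each such arc, start at a point of $E\cap\gamma_j$ and move toward $z_j$ until the distance to $r_j$ is at least $s$. By \eqref{eq:normal}, the point $y_j$ reached is within distance $s$ of $E$, and $\dist(y_j,T_{j-1})=d(y_j,r_j)\geq s$. So the points $y_j$ are $s$-separated, and \eqref{eq:nu} applies.

(2) Let $T$ be the union of $T_0$ and the arcs $\gamma_j$ with $h_j>s$. It is one of the subtrees $T_i$, and every point of $X$ is within distance $s$ of it. Let $x',y'$ be the gates of $x,y$ in $T$. The arcs $[x,x']$ and $[y,y']$ have diameter at most $s$ and cover $[x,y]\setminus T$. An arc $\gamma_j$ with $h_j\leq s$ has at most one point in $T$. If it contributes to the sum, it therefore meets $[x,x']$ or $[y,y']$. By (1), the terms with $s/2<h_j\leq s$ total at most $2\nu(4)s$. Add these estimates for $s,s/2,s/4,\dots$.
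\end{proof}

Let $\lambda=8(H+1)\nu(4)$ and $Q=\nu(2\lambda+3)$. By Lemma \ref{lem:count}(1), for each $j$ there are fewer than $Q$ indices $i<j$ with $\dist(\gamma_i,\gamma_j)\leq\lambda h_j$. We can thus choose colors $\chi(j)\in\{1,\dots,Q\}$ successively so that $\chi(j)\neq\chi(i)$ for all such $i$.

Give $(\R^m)^Q$ the norm that sums the maximum norms of its $Q$ blocks. Let $\Phi_j$ embed $\gamma_j$ in the block $\chi(j)$ as in Proposition \ref{prop:arc}, translated so that $\Phi_j(r_j)=0$. Define $F$ on $\bigcup_jT_j$ inductively by
\[ F(z_0)=0,\qquad F(x)=F(r_j)+\Phi_j(x)\quad\text{for }x\in\gamma_j. \]

Let $x\neq y$ lie in some $T_n$, and put $\rho=d(x,y)$. The sets $\sigma_j=[x,y]\cap\gamma_j$ that have more than one point divide $[x,y]$ into finitely many consecutive arcs. Hence $\sum_j\diam\sigma_j\geq\rho$, and $F(x)-F(y)=\sum_jv_j$, where $v_j$ lies in the block $\chi(j)$ and
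\[ \diam\sigma_j\leq\|v_j\|\leq H\diam\sigma_j. \]
Call one of these indices $j$ \emph{small} if $h_j\leq\rho/\lambda$, and \emph{large} otherwise. By Lemma \ref{lem:count}(2),
\[ \sum_{j\text{ small}}\diam\sigma_j\leq\frac{\rho}{2(H+1)}. \]
If $i<j$ are both large, then $\dist(\gamma_i,\gamma_j)\leq\rho<\lambda h_j$, so they have different colors. Thus there are at most $Q$ large indices, and their vectors lie in different blocks. We conclude that
\[ \frac\rho2\leq\sum_{j\text{ large}}\diam\sigma_j-H\sum_{j\text{ small}}\diam\sigma_j\leq\|F(x)-F(y)\|\leq\Bigl(HQ+\frac12\Bigr)\rho. \]
By density, $F$ extends to $X$ with the same bounds. The norm on $\R^{mQ}$ is comparable to the Euclidean norm, and all constants depend only on $N$ and $C$. \qed

\begin{thebibliography}{DEV23}

\bibitem[Ass83]{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France \textbf{111} (1983), 429--448.

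\bibitem[BM20]{BM} M. Bonk and D. Meyer, \emph{Quasiconformal and geodesic trees}, Fund. Math. \textbf{250} (2020), 253--299.

\bibitem[BT21]{BT} M. Bonk and H. Tran, \emph{The continuum self-similar tree}, in Fractal Geometry and Stochastics VI, Birkh\"auser, 2021.

\bibitem[DEV23]{DEV} G. C. David, S. Eriksson-Bique, and V. Vellis, \emph{Bi-Lipschitz embeddings of quasiconformal trees}, Proc. Amer. Math. Soc. \textbf{151} (2023), 2031--2044.

\bibitem[DV22]{DV} G. C. David and V. Vellis, \emph{Bi-Lipschitz geometry of quasiconformal trees}, Illinois J. Math. \textbf{66} (2022), 189--244; arXiv:2007.12297.

\bibitem[FG22]{FG} D. Freeman and C. Gartland, \emph{Lipschitz functions on quasiconformal trees}, arXiv:2204.05464.

\bibitem[HM12]{HM} D. A. Herron and D. Meyer, \emph{Quasicircles and bounded turning circles modulo bi-Lipschitz maps}, Rev. Mat. Iberoam. \textbf{28} (2012), 603--630.

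\bibitem[LP01]{LP} U. Lang and C. Plaut, \emph{Bilipschitz embeddings of metric spaces into space forms}, Geom. Dedicata \textbf{87} (2001), 285--307.

\bibitem[Mat99]{Matousek} J. Matou\v{s}ek, \emph{On embedding trees into uniformly convex Banach spaces}, Israel J. Math. \textbf{114} (1999), 221--237.

\bibitem[Nad92]{Nadler} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem[Roh01]{Rohde} S. Rohde, \emph{Quasicircles modulo bilipschitz maps}, Rev. Mat. Iberoam. \textbf{17} (2001), 643--659.

\bibitem[RV17]{RV} M. Romney and V. Vellis, \emph{Bi-Lipschitz embedding of the generalized Grushin plane into Euclidean spaces}, Math. Res. Lett. \textbf{24} (2017), 1177--1203.

\end{thebibliography}

\end{document}
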